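\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\x{\times}
\def\but{\setminus}
\def\phi{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{The fine shape types of $\Delta$-spaces and $\nabla$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

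\begin{abstract}
We determine which metrizable spaces are fine shape equivalent to the limit of an inverse sequence of simplicial maps, and for which of them the maps can be made non-degenerate. The first class consists of the spaces that are fine shape dominated by a completely metrizable space. The second consists of those that are also dominated by a locally finite-dimensional space. For local compacta the latter condition can be tested on compact subsets; for Polish spaces it cannot.

The main step is an analogue of CW approximation, valid for all completely metrizable spaces with no restriction on dimension.
\end{abstract}

\maketitle

\section{Introduction}

The limit of an inverse sequence $\dots\to|K_1|\to|K_0|$ of metric simplicial complexes is called a {\it $\Delta$-space} if the bonding maps are simplicial \cite{Ko1}, and a {\it $\nabla$-space} if in addition they are non-degenerate, that is, injective on each simplex \cite{M3}. Melikhov \cite{M3} proved that up to fine shape equivalence every Polish space is a $\Delta$-space, and every locally finite-dimensional Polish space is a $\nabla$-space. He also showed that the Taylor compactum does not have the fine shape of a $\nabla$-space. His hypotheses are not necessary, since they are not invariants of fine shape. But there are obstructions that no compact subset detects.

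\begin{example}\label{intro-example}
(a) The space of rational numbers is not fine shape equivalent to any $\Delta$-space.

(b) Let $M_n$ be a totally disconnected Polish space of dimension $n$ \cite{Maz}. Add to $\bigsqcup_n M_n$ a point whose neighborhoods are the sets containing it and almost all the $M_n$. The resulting Polish space is not fine shape equivalent to any $\nabla$-space, although all its compact subsets are zero-dimensional.

Both assertions follow from Theorem \ref{no-continua}.
\end{example}

In what follows spaces are metrizable, {\it complete} means completely metrizable, and $[P,X]$ is the set of fine shape classes from $P$ to $X$. We say that $X$ is {\it dominated} by $P$ if $\id_X$ factors through $P$ in the fine shape category.

\begin{maintheorem}\label{A}
Let $X$ be a metrizable space.

(a) $X$ is fine shape equivalent to a $\Delta$-space if and only if it is dominated by a complete space.

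(b) $X$ is fine shape equivalent to a $\nabla$-space if and only if it is dominated by a complete space and also by a locally finite-dimensional space.

(c) $X$ is fine shape equivalent to a $\nabla$-space of dimension $\le n$ if and only if it is dominated by a complete space and is fine shape equivalent to a space of dimension $\le n$.
\end{maintheorem}

The $\nabla$-space in (b) can be chosen to be locally finite-dimensional and, for separable $X$, to be given by countable locally finite complexes. Part (a) remains true with homotopy in place of fine shape, but (b) and (c) do not (Example \ref{earring}). We do not know whether domination by a space of dimension $\le n$ would suffice in (c).

For local compacta (locally compact separable spaces) the criterion takes a simpler form. By Example \ref{intro-example}(b), this form does not extend to Polish spaces.

\begin{maintheorem}\label{B}
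A local compactum $X$ is fine shape equivalent to a $\nabla$-space if and only if for every compact $K\subset X$ the inclusion $K\to X$ factors in the fine shape category through a finite-dimensional compactum.
\end{maintheorem}

Both results rest on the fact that every complete space has a best approximation by a $\nabla$-space.

\begin{maintheorem}\label{C}
For every complete space $X$ there exist a locally finite-dimensional $\nabla$-space $Y$ and a map $\zeta\colon Y\to X$ such that $\zeta_*\colon[P,Y]\to[P,X]$ is bijective for every locally finite-dimensional $P$.
\end{maintheorem}

When $X$ is itself locally finite-dimensional, we can do better.

\begin{maintheorem}\label{D}
For every complete locally finite-dimensional space $X$ there exist a locally finite-dimensional $\nabla$-space $Y$ with $\dim Y\le\dim X$ and a cell-like perfect map $\zeta\colon Y\to X$ such that $\zeta^{-1}(A)\to A$ is a fine shape equivalence for every subset $A\subset X$.
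\end{maintheorem}

For finite-dimensional Polish $X$ and $A=X$, Theorem \ref{D} follows from \cite[Theorems 4.1 and 5.1(a)]{M3}. For locally finite-dimensional Polish $X$ that paper gives a fine shape equivalence, but not a cell-like perfect map onto $X$. The compact case of Theorem \ref{A}(a) goes back to Kodama \cite{Ko1}; see also Rubin and Toni\'c \cite{RT}. That a {\it complete} space is even homotopy equivalent to a $\Delta$-space is essentially known from the work of Ugle\v si\'c and \v Cervar \cite{UC} and of D\k ebski, Kawamura, Tuncal\i\ and Tymchatyn \cite{DKTT}. We include a short proof (Proposition \ref{delta}) and claim no novelty for it. What is new in Theorem \ref{A}(a) is the passage from domination to equivalence, and the necessity of the condition.

Our $\nabla$-spaces are ordered versions of the fibrewise joins of \v Svarc \cite{Sv}, applied to a zero-dimensional space lying over $X$. Non-degeneracy comes from a strictly increasing integer label on the vertices of each simplex. This device is taken from the non-degenerate resolution of \cite{M3}, and is also Segal's unravelling of a category \cite{Se}. In place of the explicit collapses of \cite{M3} we use a lifting lemma, which needs only high connectivity of point-inverses. It adapts to fine shape the classical approximate lifting for $UV^n$ maps (see \cite{La}), with nearly optimal extensions chosen in the manner of Dugundji \cite{Du}. One consequence is that every cell-like perfect map between locally finite-dimensional spaces is a fine shape equivalence (Theorem \ref{vietoris}). For a precursor in shape theory see \cite{Ko2}.

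Section \ref{topology} contains the elementary topology that we need, and \S\ref{lifting} the lifting lemma. The main theorems are proved in \S\ref{delta-section} and \S\ref{nabla-section}.

\section{Topology of $\Delta$-spaces}\label{topology}

\subsection{Conventions}

We write $\N=\{0,1,\dots\}$ and $I=[0,1]$. An upper semicontinuous ({\it usc}) function $X\to\N$ is locally bounded, and hence is majorized by a continuous function. A map $\zeta\colon Y\to X$ is perfect if and only if every sequence in $Y$ with convergent image has a convergent subsequence. If $\zeta$ is perfect and $X$ is complete, then $Y$ is complete, because the graph of $\zeta$ is closed in the product of $X$ with a completion of $Y$.

We use freely the standard theory of covering dimension of metrizable spaces \cite{En}. In particular, the inequality $\dim\le m$ passes to subspaces, to finite closed unions, to limits of inverse sequences, and to a suitable completion.

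A point of $|K|$ is a non-negative function $y$ on the vertex set of $K$, with sum $1$, whose support $\supp y$ is a simplex. On non-negative functions with sum $1$ the $\ell^1$ topology agrees with that of pointwise convergence, and this is the topology of $|K|$. All bonding maps are denoted by $\pi$. They act by summation over point-inverses, so every thread $y=(y_n)$ in a $\Delta$-space $Y=\lim|K_n|$ satisfies $\pi(\supp y_{n+1})=\supp y_n$. The skeleton $Y^{(m)}=\lim|K_n^{(m)}|$ has dimension $\le m$.

\subsection{Truncation}

Part (b) of the following proposition is contained in \cite[\S3.4]{M3}.

\begin{proposition}\label{necessity}
(a) Every $\Delta$-space is homotopy equivalent to a complete space.

(b) Every $\nabla$-space is homotopy dominated by a locally finite-dimensional space.
\end{proposition}

\begin{proof}
(a) We iterate the usual device for making a partition of unity locally finite. For a non-negative summable function $m\ne0$ on a set, let $\rho(m)$ be the function $\max(2m-\max m,\,0)$ divided by its sum, and put $\rho(0)=0$. If $m'$ is $\ell^1$-close to $m\ne0$, then $\supp\rho(m')$ lies in the finite set $\{v\mid m(v)>\frac14\max m\}$. Hence $\rho$ is continuous away from $0$.

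Let $Y=\lim|K_n|$. Let $\bar K_n$ be the set of non-negative functions with sum $1$ on the vertices of $K_n$ such that every nonempty finite subset of the support is a simplex. It is closed in $\ell^1$, so $\bar Y=\lim\bar K_n$ is complete. For $y\in\bar Y$ define
\[r(y)_0=\rho(y_0),\qquad r(y)_{n+1}(w)=r(y)_n(\pi w)\cdot\rho\big(y_{n+1}|_{\pi^{-1}(\pi w)}\big)(w).\]
By induction, $r(y)_n$ has sum $1$ and finite support contained in $\supp y_n$, and $\pi r(y)_{n+1}=r(y)_n$. So $r(y)\in Y$. Each coordinate of $r$ is continuous, again by induction. Indeed, where $y_n(\pi w)>0$ both factors are continuous, and where $y_n(\pi w)=0$ the first factor is continuous and vanishes while the second is bounded. The homotopy $(1-t)y+t\,r(y)$ moves $\bar Y$ within $\bar Y$ and $Y$ within $Y$. Thus $Y\subset\bar Y$ is a homotopy equivalence.

(b) If $Y$ is a $\nabla$-space, the cardinality of $\supp r(y)_n$ does not depend on $n$, and it is locally bounded in $y$. So there is a map $\lambda\colon Y\to[0,\infty)$ such that $(r,\lambda)$ sends $Y$ into the locally finite-dimensional subspace $\{(y,s)\mid y\in Y^{(\lfloor s\rfloor)}\}$ of $Y\x[0,\infty)$. Its composition with the projection to $Y$ is $r\simeq\id$.
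\end{proof}

\begin{example}\label{earring}
The Hawaiian earring $H$ is not homotopy dominated by any $\nabla$-space.

Indeed, let $g\colon H\to Y$ be a map to a $\nabla$-space, and let $y$ be the image of the wedge point. Choose a connected neighborhood $O$ of the wedge point such that $\supp\rho(y'_0)\subset\supp y_0\subset\supp y'_0$ for all $y'\in g(O)$. For $v\in\supp y_0$, the unique vertex of $\supp y'_n$ lying over $v$ is a locally constant, hence constant, function of $y'\in g(O)$. Therefore $\supp r(y')_n\subset\supp y_n$ for all $n$, and $rg|_O$ is linearly homotopic to the constant map $y$. So $g|_O$ is null-homotopic. As $O$ is not contractible in $H$, the map $g$ has no left homotopy inverse.
\end{example}

\subsection{Towers over a space}

Let $X$ be a space with a complete metric. A {\it tower over $X$} is an inverse sequence of simplicial complexes $K_n$ and simplicial maps, together with a closed set $S_v\subset X$ for each vertex $v$, such that:
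\begin{enumerate}
\item the family $(S_v)$ indexed by the vertices of $K_n$ is locally finite, and its members have diameters $\le2^{-n}$;
\item $\bigcap_{v\in\sigma}S_v\ne\emptyset$ for each simplex $\sigma$, and $S_v\subset S_{\pi v}$.
\end{enumerate}
Let $K_n(x)$ be the finite subcomplex of $K_n$ spanned by the vertices $v$ with $x\in S_v$.

\begin{lemma}\label{tower}
There is a perfect map $\zeta\colon\lim|K_n|\to X$ with $\zeta^{-1}(x)=\lim|K_n(x)|$ for each $x\in X$.
\end{lemma}

\begin{proof}
For a thread $y$, the nonempty closed sets $\bigcap\{S_v\mid v\in\supp y_n\}$ decrease and their diameters tend to $0$. Let $\zeta(y)$ be their common point. The formula for $\zeta^{-1}(x)$ is immediate. If $v\in\supp y_n$, then $\zeta$ sends the neighborhood $\{y'\mid y'_n(v)>0\}$ of $y$ into $S_v$, so $\zeta$ is continuous. Suppose that $x_k=\zeta(y^k)\to x$. For each $n$, local finiteness gives $K_n(x_k)\subset K_n(x)$ for large $k$. Hence $y^k_n$ eventually lies in the compactum $|K_n(x)|$, and a diagonal subsequence of $(y^k)$ converges.
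\end{proof}

\section{Lifting of fine shape classes}\label{lifting}

\subsection{Approaches}

We recall the definition of fine shape \cite{M1}. Let $P$ and $X$ be closed homotopy negligible subsets of absolute retracts $M$ and $N$. A map $M\but P\to N\but X$ is {\it approaching} if it takes every sequence converging to a point of $P$ to a sequence with a cluster point in $X$. The set $[P,X]$ consists of such maps modulo approaching homotopy, and does not depend on $M$ and $N$. A map $P\to X$ induces the class of any of its extensions $M\to N$ that sends $M\but P$ into $N\but X$.

Let $X$ be an arbitrary subset of a normed space $F$. Then one can take
\[N=X\x\{0\}\,\cup\,F\x(0,1].\]
This is an absolute retract: a map into $N$ from a closed subset $A$ of a metric space extends to a map $(g_1,g_2)$ into $F\x I$, and $g_2$ can be replaced by $\min(1,\,g_2+\dist(\cdot,A))$.

We need a description of $[P,X]$ in which the dimension of $P$ is visible. For compacta such descriptions go back to Quigley \cite{Qu}; compare also the path spaces of Zemlyanoy \cite{Ze}.

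\begin{definition}
An {\it approach} from $P$ to $X\subset F$ is a map $\phi\colon P\x(0,1]\to F$ such that $\phi(p_k,t_k)$ has a cluster point in $X$ whenever $p_k$ converges in $P$ and $t_k\to0$. A {\it homotopy} of approaches is an approach from $P\x I$. The {\it cluster set} $\Phi(p)$ consists of the limits in $F$ of all convergent sequences $\phi(p_k,t_k)$ with $p_k\to p$ and $t_k\to0$. We put $\Phi(C)=\bigcup_{p\in C}\Phi(p)$.
\end{definition}

Clearly $\Phi(p)$ is a nonempty subset of $X$. A map $\phi'$ with $\|\phi'(p,t)-\phi(p,t)\|\le t$ is an approach, and is linearly homotopic to $\phi$.

\begin{lemma}\label{cluster}
If $C\subset P$ is compact, then so is $\Phi(C)$. For each neighborhood $G$ of $\Phi(C)$ in $F$ there are an open set $O\supset C$ and a $t_0>0$ such that $\phi(O\x(0,t_0])\subset G$ and $\Phi(O)\subset G$.
\end{lemma}

\begin{proof}
If $\dist(p_k,C)\to0$ and $t_k\to0$, then $\phi(p_k,t_k)$ has a cluster point in $\Phi(C)$. Every sequence in $\Phi(C)$ is asymptotic to a sequence of this form, so $\Phi(C)$ is compact. The same remark gives the first inclusion. To get the second, apply the first to a closed neighborhood contained in $G$.
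\end{proof}

\begin{proposition}\label{representation}
The homotopy classes of approaches from $P$ to $X\subset F$ are in bijection with $[P,X]$. Under this bijection:
\begin{enumerate}
\item a map $g\colon P\to X$ corresponds to the approach $(p,t)\mapsto g(p)$;
\item precomposition with a map $g\colon P'\to P$ corresponds to $\phi\mapsto\phi\circ(g\x\id)$;
\item if $f\colon F\to F_1$ is a map of normed spaces and $f(X)\subset X_1$, then postcomposition with $f|_X\colon X\to X_1$ corresponds to $\phi\mapsto f\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $P$ as a closed subset in a normed space $E$. Then $[P,X]$ consists of the classes of approaching maps $\theta=(\theta',\theta'')\colon E\x(0,1]\to F\x(0,1]$. To $\theta$ we assign the restriction of $\theta'$ to $P\x(0,1]$. Properties (1)--(3) hold because the maps in question are represented by $\bar g\x\id$ and $f\x\id$, where $\bar g$ is a Dugundji extension of $g$.

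Let $\bar\phi\colon E\x(0,1]\to F$ be a map whose restriction to $P\x(0,1]$ is an approach. We claim that there is a map $\delta\colon E\to I$, vanishing on $P$, such that
\[(e,t)\mapsto\big(\bar\phi(e,\max(t,\delta(e))),\,t\big)\]
is approaching. Let $O$ be the set of all $(e,t)$ for which some $p\in P$ satisfies $\|e-p\|<t$ and $\|\bar\phi(e,t)-\bar\phi(p,t)\|<t$. It is open and contains $P\x(0,1]$. So
$U_k=\{e\mid\{e\}\x[2^{-k-1},1]\subset O\}$
is an open neighborhood of $P$. Choose maps $u_k\colon E\to I$ equal to $0$ on $P$ and to $1$ off $U_k$, and let $\delta=\sum_{k\ge1}2^{-k}u_k$. If $\delta(e)\le\tau$ and $2^{-k-1}\le\tau<2^{-k}$ with $k\ge1$, then $u_k(e)<1$, whence $(e,\tau)\in O$. Now let $e_j\to p\in P$ and $t_j\to0$. Then $\tau_j=\max(t_j,\delta(e_j))\to0$. For large $j$ the point $\bar\phi(e_j,\tau_j)$ is within $\tau_j$ of $\bar\phi(p_j,\tau_j)$, where $p_j\in P$ and $p_j\to p$. This proves the claim.

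Every approach extends over $E\x(0,1]$, so the claim shows that our assignment is surjective. Suppose that $\theta_0$ and $\theta_1$ yield homotopic approaches. Extend the homotopy, together with $\theta_0'$ and $\theta_1'$, over $E\x I\x(0,1]$, and apply the claim to $P\x I\subset E\x I$. We get an approaching homotopy between the maps $\big(\theta_i'(e,\max(t,\delta(e,i))),\,t\big)$, $i=0,1$. Each of them is approaching homotopic to the corresponding $\theta_i$: first scale $\delta$ to $0$, then move the last coordinate linearly to $\theta_i''$.
\end{proof}

\subsection{Covers of bounded order}

Let $f$ be a map from $P\x(0,1]$ to a metric space, and let $\mu\colon P\to\N$ be usc. We write $\ord f\le\mu$ if $P\x(0,1]$ has a locally finite open cover such that each point $(p,t)$ lies in at most $\mu(p)+1$ members, and any two points $(p,t)$, $(p',t')$ of one member satisfy
\begin{equation}\label{small}
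t'\le2t\qquad\text{and}\qquad\dist\big(f(p,t),f(p',t')\big)\le t.
\end{equation}

\begin{lemma}\label{order}
Let $(O_i)$ be a locally finite open cover of $P$, and let $n_i\in\N$. There is a usc function $\mu$ such that $\ord f\le\mu$ for every $f$ whose restriction to each $O_i\x(0,1]$ factors through a space of dimension $\le n_i$.

In particular, if $P$ is locally finite-dimensional, then one function $\mu$ serves for all $f$.
\end{lemma}

\begin{proof}
Let $\mu(p)$ be the sum of $n_i+2$ over all $i$ such that $p$ lies in the closure of $O_i$. This function is usc. Write $f=g_i\kappa_i$ on $O_i\x(0,1]$, where $\kappa_i$ maps to a space $Z_i$ of dimension $\le n_i$. The space $Z_i\x(0,1]$ has an open cover of order $\le n_i+2$ by sets on which the map $(z,t)\mapsto g_i(z)$ satisfies the inequalities \eqref{small}. Pull this cover back along $(p,t)\mapsto(\kappa_i(p,t),t)$. Take the union of the resulting families over all $i$, and pass to a locally finite open shrinking.
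\end{proof}

We call an approach $\phi$ from $P$ {\it locally finite-dimensional} if each point of $P$ has a neighborhood $O$ such that $\phi|_{O\x(0,1]}$ factors through a finite-dimensional space. Every approach from a locally finite-dimensional space has this property.

\subsection{The lifting lemma}

A nonempty compactum in a normed space is $UV^m$, where $m\ge-1$, if each of its neighborhoods $U$ contains a neighborhood $U'$ such that all maps $S^j\to U'$ with $0\le j\le m$ are null-homotopic in $U$. This does not depend on the embedding. The limit of an inverse sequence of $m$-connected compact polyhedra is $UV^m$. The limit of an inverse sequence of contractible compact polyhedra is cell-like, and cell-like compacta are $UV^m$ for all $m$ (see \cite{La}, \cite{MS}).

Let $F$ and $F'$ be normed spaces, and let $Y\subset F\x F'$ be such that the projection to $F$ restricts to a perfect surjection $Y\to X$. Every perfect surjection takes this form on passing to its graph. Put $Y_x=\{y\in F'\mid(x,y)\in Y\}$. For points or subsets $A_k$ of $F'$, we write $A_k\to Y_x$ if each neighborhood of $Y_x$ contains almost all the $A_k$. By perfectness, $x_k\to x$ in $X$ implies $Y_{x_k}\to Y_x$.

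A {\it lift} of an approach $\phi$ from $P$ to $X$ is a map $\chi\colon P\x(0,1]\to F'$ such that $(\phi,\chi)$ is an approach to $Y$. Since the $Y_x$ are compact, this is equivalent to the following condition:
\begin{equation}\label{lift}
\text{if $w_k\to(p,0)$ and $\phi(w_k)\to x$, then $\chi(w_k)\to Y_x$.}
\end{equation}

\begin{lemma}\label{lifting-lemma}
Let $\phi$ be an approach from $P$ to $X$, let $Q\subset P$ be closed, and let $\chi_0$ be a lift of $\phi|_{Q\x(0,1]}$. Let $\mu\colon P\to\N$ be a usc function such that $Y_x$ is $UV^{\mu(p)-1}$ for all $p\in P$ and $x\in\Phi(p)$. Suppose that either
\begin{enumerate}
\item[(i)] $Q=\emptyset$ and $\ord\phi\le\mu$, or
\item[(ii)] $\ord f\le\mu$ for all maps $f$ from $P\x(0,1]$ to metric spaces.
\end{enumerate}
Then $\phi$ has a lift $\chi$ such that $\|\chi(q,t)-\chi_0(q,t)\|\le t$ for all $q\in Q$.
\end{lemma}

\begin{proof}
Let $W=P\x(0,1]$ and $W_0=Q\x(0,1]$. In case (i) take a cover $\mathcal U$ of $W$ witnessing $\ord\phi\le\mu$. In case (ii) extend $\chi_0$ to a map $\bar\chi_0\colon W\to F'$, and take such a cover for $f(p,t)=(\phi(p,t),\bar\chi_0(p,t),p)$, using the maximum metric on $F\x F'\x P$.

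Let $K$ be the nerve of $\mathcal U$; in this proof only, $|K|$ has the weak topology. For $\sigma\in K$ let $U_\sigma$ be the intersection of its vertices. Let $K_0$ be the subcomplex of all $\sigma$ such that $U_\sigma$ meets $W_0$. Pick points $w_\sigma=(p_\sigma,t_\sigma)\in U_\sigma$, with $w_\sigma\in W_0$ when $\sigma\in K_0$.

We construct a map $g\colon|K|\to F'$. On $K_0$ let $g$ be affine on simplexes, with $g(U)=\chi_0(w_U)$ for each vertex $U$. By \eqref{small} and the convexity of balls,
\begin{equation}\label{ball}
\text{$g(\sigma)$ lies within $t$ of $\chi_0(q,t)$ whenever $(q,t)\in U_\sigma\cap W_0$.}
\end{equation}
The other simplexes are treated in order of increasing dimension. Suppose that $g$ is defined on $\partial\sigma$. For an extension $g'\colon\sigma\to F'$ and a point $x'\in X$ put
\[e_\sigma(g',x')=\|\phi(w_\sigma)-x'\|+\max_{z\in\sigma}\dist\big(g'(z),Y_{x'}\big).\]
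Choose $g|_\sigma$ and $x_\sigma$ so that $e_\sigma(g|_\sigma,x_\sigma)<\inf e_\sigma+t_\sigma$.

\smallskip
{\it Claim. If $w_k\to(p,0)$, $\phi(w_k)\to x$ and $w_k\in U_{\sigma_k}$, then $g(\sigma_k)\to Y_x$.}
\smallskip

Since $\mu$ is usc, $\dim\sigma_k\le\mu(p)$ for large $k$. By passing to subsequences we may assume that all the $\sigma_k$ have the same dimension $j\le\mu(p)$, and that either all or none of them lie in $K_0$. We use induction on $j$. By \eqref{small}, $t_{\sigma_k}\to0$ and $\phi(w_{\sigma_k})\to x$.

If the $\sigma_k$ lie in $K_0$, then we are in case (ii), so also $p_{\sigma_k}\to p$. Hence $\chi_0(w_{\sigma_k})\to Y_x$ by \eqref{lift}, and the claim follows from \eqref{ball}.

Otherwise, the inductive hypothesis applies to every sequence of facets of the $\sigma_k$, so $g(\partial\sigma_k)\to Y_x$. Since $x\in\Phi(p)$, the compactum $Y_x$ is $UV^{j-1}$. Hence the maps $g|_{\partial\sigma_k}$ have extensions $g_k'$ with $g_k'(\sigma_k)\to Y_x$. (For $j=0$ this just uses $Y_x\ne\emptyset$.) Then $e_{\sigma_k}(g_k',x)\to0$, and therefore $e_{\sigma_k}(g|_{\sigma_k},x_{\sigma_k})\to0$. It follows that $x_{\sigma_k}\to x$. So $Y_{x_{\sigma_k}}\to Y_x$, and consequently $g(\sigma_k)\to Y_x$. The claim is proved.

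Let $\kappa\colon W\to|K|$ be given by a partition of unity subordinate to $\mathcal U$, and let $\chi=g\kappa$. Each $\kappa(w)$ lies in a simplex $\sigma$ with $w\in U_\sigma$. So the claim gives \eqref{lift}, and \eqref{ball} gives the estimate on $W_0$.
\end{proof}

\begin{theorem}\label{vietoris}
A cell-like perfect map $\zeta\colon Y\to X$ induces a bijection $[P,Y]\to[P,X]$ for every locally finite-dimensional $P$. If $X$ and $Y$ are locally finite-dimensional, then $\zeta$ is a fine shape equivalence.
\end{theorem}

\begin{proof}
We use Proposition \ref{representation} and Lemmas \ref{order} and \ref{lifting-lemma}. The pair $(P,\emptyset)$ gives surjectivity, and the pair $(P\x I,\,P\x\partial I)$ gives injectivity. For the last assertion, surjectivity with $P=X$ yields a class $s$ with $\zeta s=\id$. Then $\zeta s\zeta=\zeta$, and injectivity with $P=Y$ yields $s\zeta=\id$.
\end{proof}

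\section{$\Delta$-resolution}\label{delta-section}

The main result of this section reduces Theorem \ref{A} to the case of complete spaces.

\begin{theorem}\label{hull}
Let $X$ be a dense subset of a complete space $\bar X$. If $X$ is dominated by a complete space, then there is a $G_\delta$ set $X'$, with $X\subset X'\subset\bar X$, such that the inclusion $X\to X'$ is a fine shape equivalence. The same holds with homotopy in place of fine shape.
\end{theorem}

\subsection{Enlargement to a $G_\delta$ set}

\begin{lemma}\label{lavrentiev}
Let $P$ be dense in $\bar P$, let $C$ be a compactum, and let $B$ be closed in a Banach space $F$. Every approach $\phi$ from $P\x C$ to $B$ extends to an approach from $P'\x C$ to $B$ for some $G_\delta$ set $P'\subset\bar P$ containing $P$. The cluster sets at the points of $P\x C$ do not change. Similarly, every map $P\x C\to B$ extends over some such $P'\x C$.
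\end{lemma}

\begin{proof}
A map from a dense subset into a complete space extends over a $G_\delta$ set (Lavrentiev). Apply this in $\bar P\x C\x(0,1]$. The complement of the resulting set is $F_\sigma$. Since $C\x(0,1]$ is $\sigma$-compact, its projection to $\bar P$ is also $F_\sigma$. Thus $\phi$ extends continuously over $P_1\x C\x(0,1]$ for some $G_\delta$ set $P_1\supset P$. The same argument proves the assertion about maps.

For $k\ge1$ let $O_k$ be the union of all open sets $U\subset\bar P$ such that, for some $t_0>0$, the set $\phi\big((U\cap P)\x C\x(0,t_0)\big)$ lies in the closed $\frac1k$-neighborhood of a finite subset of $B$. By Lemma \ref{cluster}, $P\subset O_k$. By density, the defining inclusion persists with $U\cap P_1$ in place of $U\cap P$. Let $P'=P_1\cap\bigcap_kO_k$. If $p_j\to p$ in $P'$, $c_j\in C$ and $t_j\to0$, then the sequence $\phi(p_j,c_j,t_j)$ is totally bounded and its distance from $B$ tends to $0$. So it has a cluster point in $B$. The assertion on cluster sets also follows from density.
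\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Embed $\bar X$ as a closed subset in a Banach space $F$. Let $u\in[X,B]$ and $d\in[B,X]$ satisfy $du=\id$, where $B$ is complete, and so is closed in some Banach space. By Lemma \ref{lavrentiev}, $u$ is the restriction of a class $u'\in[X_1,B]$, where $X_1\supset X$ is $G_\delta$ in $\bar X$. Represent $du'\in[X_1,X]$ by an approach $\phi\colon X_1\x(0,1]\to F$. Since $du=\id$, there is a homotopy $H$ of approaches from $X$ to $X$ which joins $(x,t)\mapsto x$ to the restriction of $\phi$.

Regard $H$ as an approach to $\bar X$, and extend it to an approach from $X_2\x I$, where $X\subset X_2\subset X_1$ and $X_2$ is $G_\delta$. By density, the extension still joins $(x,t)\mapsto x$ to the restriction of $\phi$. Let $\mathcal H(x)\subset\bar X$ be its cluster set over $\{x\}\x I$. Then $\mathcal H(x)\subset X$ for $x\in X$. By Lemma \ref{cluster}, the set $\{x\in X_2\mid\mathcal H(x)\subset G\}$ is open in $X_2$ when $G\subset\bar X$ is open, and hence is $G_\delta$ when $G$ is $G_\delta$. So
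\[X_{k+1}=\{x\in X_k\mid\mathcal H(x)\subset X_k\},\quad k\ge2,\qquad\text{and}\qquad X'=\bigcap_kX_k\]
are $G_\delta$ sets containing $X$. For $x\in X'$ we have $\mathcal H(x)\subset X'$. Thus $H$ restricts to a homotopy of approaches from $X'$ to $X'$. Let $i\colon X\to X'$ be the inclusion and let $\gamma\in[X',X]$ be the restriction of $du'$. Then $\gamma i=du=\id$, and $H$ shows that $i\gamma=\id$.

In the homotopy case, use maps instead of approaches and put $\mathcal H(x)=H(\{x\}\x I)$.
\end{proof}

\subsection{Complete spaces}

\begin{proposition}[compare \cite{UC}, \cite{DKTT}]\label{delta}
Every complete space $X$ is homotopy equivalent to a $\Delta$-space.
\end{proposition}

\begin{proof}
Fix a complete metric. For each $n$ choose a partition of unity $(f_a)_{a\in A_n}$ whose closed supports $S_a$ form a locally finite family and have diameters $\le2^{-n}$. For $v=(a_0,\dots,a_n)\in A_0\x\dots\x A_n$ let $S_v=S_{a_0}\cap\dots\cap S_{a_n}$. Let $K_n$ be the nerve of the indexed family $(S_v)$, and let $\pi$ forget the last index. This is a tower over $X$ in which each $K_n(x)$ is a simplex. So the map $\zeta$ of Lemma \ref{tower} has convex point-inverses. The formula $s(x)_n(v)=f_{a_0}(x)\cdots f_{a_n}(x)$ defines a continuous section $s$ of $\zeta$, and $s\zeta$ is linearly homotopic to the identity.
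\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(a)]
Necessity follows from Proposition \ref{necessity}(a). Sufficiency follows from Theorem \ref{hull} and Proposition \ref{delta}, since $G_\delta$ subsets of complete spaces are complete. The same proof gives the homotopy version.
\end{proof}

\section{$\nabla$-resolution}\label{nabla-section}

\subsection{Ordered joins}

Let $A$ be a nonempty finite linearly ordered set and let $m\in\N$. Let $J(A,m)$ be the complex with vertex set $A\x\{0,\dots,m\}$ whose simplexes are the sets
\begin{equation}\label{chain}
\{(v_0,j_0),\dots,(v_k,j_k)\}\quad\text{with}\quad v_0\le\dots\le v_k\quad\text{and}\quad j_0<\dots<j_k.
\end{equation}

\begin{lemma}\label{join}
If $A$ has $a$ elements, then $|J(A,m)|$ is homotopy equivalent to a wedge of $\binom{a-1}{m+1}$ spheres of dimension $m$. Thus it is $(m-1)$-connected, and it is contractible if $a\le m+1$.
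\end{lemma}

\begin{proof}
Write $J(a,m)$ for $J(\{1,\dots,a\},m)$. The complex $J(a,0)$ consists of $a$ points. For $m\ge1$, the complex $J(a,m)$ is obtained from $J(a,m-1)$ by attaching, for each $b=1,\dots,a$, a cone with apex $(b,m)$ over $J(b,m-1)$. The cone with $b=a$ is contractible and contains $J(a,m-1)$. Shrinking it to a point, we get the wedge of the suspensions of the $J(b,m-1)$, $b<a$. It remains to use induction and the identity $\sum_{b=1}^{a-1}\binom{b-1}{m}=\binom{a-1}{m+1}$.
\end{proof}

Let $X$ be a space with a complete metric. A {\it sieve} on $X$ is a sequence of locally finite covers $(S_v)_{v\in V_n}$ by nonempty closed sets of diameters $\le2^{-n}$, together with functions $\pi\colon V_{n+1}\to V_n$ such that $S_v\subset S_{\pi v}$. We order the sets $V_n$ linearly, one after another, so that each $\pi$ is non-decreasing. Let $V_n(x)=\{v\in V_n\mid x\in S_v\}$.

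\begin{lemma}\label{sieve}
(a) $X$ has a sieve.

(b) If $X$ is locally finite-dimensional, then there are a usc function $\nu\colon X\to\N$ and a sieve such that each $V_n(x)$ has at most $\nu(x)+1$ elements and $\nu$ is bounded on each $S_v$. If $\dim X\le m$, one can take $\nu\equiv m$.

If $X$ is separable, the covers in (a) and (b) can be chosen to be countable and star-finite.
\end{lemma}

\begin{proof}
In (b) fix a locally finite open cover $(O_i)$ with $\dim O_i\le n_i<\infty$. Let $\nu(x)+1$ be the sum of $n_i+1$ over all $i$ such that $x$ lies in the closure of $O_i$. If $\dim X\le m$, use the cover with the single member $X$.

We construct the covers inductively, so that the interiors of their members also cover $X$. Take a locally finite open cover $(U_v)$ by sets of diameters $\le2^{-n}$ which refines the previous cover. In (b) we also require $\nu$ to be bounded on each $U_v$. If $X$ is separable, this cover can be taken countable and star-finite. In (b), shrink the cover $(U_v\cap O_i)_v$ of each $O_i$ to an open cover $(U_{v,i})_v$ of order $\le n_i+1$, and replace $U_v$ by $\bigcup_iU_{v,i}$. Finally, pass to a closed shrinking whose interiors cover $X$, and discard the empty sets.
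\end{proof}

Given a sieve and any usc function $\nu\colon X\to\N$, define closed sets
\[S_{(v,j)}=S_v\cap\{x\mid\nu(x)\ge j\},\qquad(v,j)\in V_n\x\N.\]
Let $L_n(\nu)$ be the complex formed by those sets \eqref{chain} in $V_n\x\N$ for which $\bigcap_iS_{(v_i,j_i)}\ne\emptyset$. The formula $\pi(v,j)=(\pi v,j)$ defines simplicial maps $L_{n+1}(\nu)\to L_n(\nu)$. They are non-degenerate because they preserve $j$. Since $\nu$ is locally bounded, we have obtained a tower over $X$. By Lemma \ref{tower}, the $\nabla$-space $E_\nu=\lim|L_n(\nu)|$ comes with a perfect surjection $\zeta_\nu\colon E_\nu\to X$ such that
\begin{equation}\label{fibre}
\zeta_\nu^{-1}(x)=\lim_n\big|J\big(V_n(x),\nu(x)\big)\big|.
\end{equation}
By Lemma \ref{join} this compactum is $UV^{\nu(x)-1}$. The preimage of the open set $\{x\mid\nu(x)\le m\}$ lies in the $m$-skeleton of $E_\nu$. Hence $E_\nu$ is locally finite-dimensional and $\dim E_\nu\le\sup\nu$.

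\begin{proof}[Proof of Theorem \ref{D}]
Take $\nu$ and the sieve from Lemma \ref{sieve}(b), and let $Y=E_\nu$ and $\zeta=\zeta_\nu$. By Lemma \ref{join} all the complexes in \eqref{fibre} are contractible, so $\zeta$ is cell-like. For every $A\subset X$ the restriction $\zeta^{-1}(A)\to A$ is a cell-like perfect map between locally finite-dimensional spaces. By Theorem \ref{vietoris} it is a fine shape equivalence.
\end{proof}

If $X$ is separable, the complexes $L_n(\nu)$ in this proof can be taken countable and locally finite, by the remaining assertions of Lemma \ref{sieve}.

\subsection{$\nabla$-approximation}

\begin{proposition}\label{approximation}
For every complete space $X$ there exist a complete locally finite-dimensional space $T$, separable if $X$ is, and a map $\tau\colon T\to X$ with the following properties.

(a) For any $P$, the image of $\tau_*\colon[P,T]\to[P,X]$ contains the class of every locally finite-dimensional approach.

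(b) If $P$ is locally finite-dimensional, then $\tau_*$ is injective.
\end{proposition}

\begin{proof}
Fix a sieve, with countable covers if $X$ is separable. The constant functions $\nu\equiv m$ give $\nabla$-spaces $E_0\subset E_1\subset\dots$ and compatible maps $\zeta_m\colon E_m\to X$. Each $E_m$ is closed in $E_\infty=\lim_n\big|\bigcup_mL_n(m)\big|$. Embed $X$ and $E_\infty$ in normed spaces $F$ and $F'$, and let
\[T=\big\{(x,s,y)\mid s\ge0,\ y\in E_{\lfloor s\rfloor},\ x=\zeta_{\lfloor s\rfloor}(y)\big\}\subset(F\x\R)\x F'.\]
The part of $T$ with $s\le m$ is a copy of the closed subset $\bigcup_{j\le m}E_j\x[j,m]$ of $E_m\x[0,m]$. Hence $T$ is locally finite-dimensional, and the projection $T\to X\x[0,\infty)$ is a perfect surjection. So $T$ is complete. The point-inverse of $(x,s)$ is $UV^{\lfloor s\rfloor-1}$. Note also that $T$ is mapped into itself by adding a non-negative number to $s$. Let $\tau(x,s,y)=x$.

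(a) Let $\phi$ be a locally finite-dimensional approach from $P$ to $X$. Choose a locally finite open cover $(O_i)$ of $P$ such that $\phi|_{O_i\x(0,1]}$ factors through a space $Z_i$ of finite dimension $n_i$. Let $\mu$ be given by Lemma \ref{order} for the numbers $n_i+1$, and let $\lambda\ge\mu$ be a continuous function on $P$. Then $(p,t)\mapsto(\phi(p,t),\lambda(p))$ is an approach to $X\x[0,\infty)$. It factors on $O_i\x(0,1]$ through $Z_i\x\R$, so its order is $\le\mu$. Its cluster points over $p$ have second coordinate $\lambda(p)\ge\mu(p)$, so their point-inverses in $T$ are $UV^{\mu(p)-1}$. By Lemma \ref{lifting-lemma}(i) this approach lifts to $T$.

(b) Let $(\phi_i,h_i,\chi_i)$, $i=0,1$, be approaches from $P$ to $T$, and let $\phi$ be a homotopy between the approaches $\phi_0$ and $\phi_1$ to $X$. Let $\mu$ be a usc function on $P\x I$ that serves for all maps in Lemma \ref{order}, and let $\lambda\ge\mu$ be continuous. Put
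\[h(p,u,t)=(1-u)h_0(p,t)+uh_1(p,t)+\lambda(p,u).\]
Then $(\phi,h)$ is an approach from $P\x I$ to $X\x[0,\infty)$, and its cluster points over $(p,u)$ have second coordinate $\ge\mu(p,u)$. Over $P\x\{i\}$ it has the lift $\chi_i$, because $(\phi_i,\,h_i+\lambda(\cdot,i),\,\chi_i)$ is an approach to $T$. This approach is homotopic to $(\phi_i,h_i,\chi_i)$, by scaling $\lambda$ to $0$. Now Lemma \ref{lifting-lemma}(ii) with $Q=P\x\partial I$ shows that the two given approaches are homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Apply Theorem \ref{D} to $T$ to get a fine shape equivalence $Y\to T$, and let $\zeta$ be its composition with $\tau$.
\end{proof}

\begin{corollary}\label{section}
Let $X$ be complete. The map $\zeta\colon Y\to X$ just constructed is a fine shape equivalence in each of the following cases:

(a) $X$ is dominated by a locally finite-dimensional space;

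(b) $\id_X$ is represented by a locally finite-dimensional approach.
\end{corollary}

\begin{proof}
It suffices to find an $s\in[X,Y]$ with $\zeta s=\id$. Indeed, then $\zeta s\zeta=\zeta$, and $s\zeta=\id$ by Theorem \ref{C} with $P=Y$. In case (b), $s$ is given by Proposition \ref{approximation}(a). In case (a), let $\id_X=du$, where $u\in[X,P]$, $d\in[P,X]$ and $P$ is locally finite-dimensional. Then $d=\zeta d'$ for some $d'\in[P,Y]$, and we take $s=d'u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b,c)]
In both parts, necessity follows from Proposition \ref{necessity}.

Under the conditions of (b), Theorem \ref{hull} makes $X$ fine shape equivalent to a complete space $X'$, which is separable if $X$ is. Corollary \ref{section}(a) applies to $X'$. The $\nabla$-space that it provides comes from Theorem \ref{D}, so it has the additional properties stated in the introduction.

Under the conditions of (c) we may assume that $\dim X\le n$. Choose a completion $\bar X$ of dimension $\le n$. Theorem \ref{hull} then gives a complete $X'$ of dimension $\le n$, and Theorem \ref{D} applies to it.
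\end{proof}

\subsection{Local compacta}

The interpolation below is a version of Mather's trick \cite{Ma}.

\begin{proof}[Proof of Theorem \ref{B}]
If $X$ is fine shape equivalent to a $\nabla$-space, then $\id_X$ factors through a locally finite-dimensional space $P$. By Lemma \ref{cluster}, every class from a compactum to $P$ factors through a compact subset of $P$, which is finite-dimensional. This proves necessity.

Conversely, suppose that the inclusion of each compact $K\subset X$ factors through a finite-dimensional compactum. Apply Lemma \ref{cluster} to the second factor and to the homotopy involved. We see that already the inclusion of $K$ in some larger compact subset of $X$ factors in this way. So we can choose compacta $X_0\subset X_1\subset\dots$, whose interiors cover $X$, such that each inclusion $X_k\to X_{k+1}$ factors through a compact subset of some $\R^{N_k}$.

Embed $X$ in a normed space $F$. The inclusion $X_k\to X_{k+1}$ is represented by the identity map of $F\x(0,1]$. Hence there is a homotopy
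\[D^k_u\colon F\x(0,1]\to F\x(0,1],\qquad u\in I,\]
approaching from $X_k$ to $X_{k+1}$, such that $D^k_0=\id$ and $D^k_1$ factors through $\R^{N_k}\x(0,1]$.

Choose a map $\lambda\colon X\to[1,\infty)$ majorizing the usc function $1+\min\{k\mid x\in\Int X_k\}$. Then $\lambda(x)\le k+1$ implies $x\in X_k$. Let $\beta\colon\R\to I$ be a map equal to $1$ on $[-\frac23,\frac23]$ and to $0$ off $(-1,1)$, and put $\beta_k(x)=\beta(\lambda(x)-k)$. For $x\in X$ define
\[R_u(x,t)=D^{k+1}_{u\beta_{k+1}(x)}\,D^k_{u\beta_k(x)}(x,t)\qquad\text{when }k\le\lambda(x)\le k+1.\]
At $\lambda(x)=k$ both applicable formulas give $D^k_u(x,t)$, so $R$ is continuous.

The $F$-coordinate of $R$ is a homotopy of approaches from $X$ to $X$. Indeed, if $x_j\to x$ and $t_j\to0$, we may assume that all the $\lambda(x_j)$ lie in one interval $[k,k+1]$. Then $x\in X_k$, and the approaching properties of $D^k$ and $D^{k+1}$ give a cluster point in $X_{k+2}$. This homotopy starts at $(x,t)\mapsto x$. On the open set where $|\lambda(x)-k|<\frac23$ we have
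\[R_1(x,t)=D^{k+1}_{\beta_{k+1}(x)}\,D^k_1\,D^{k-1}_{\beta_{k-1}(x)}(x,t).\]
This map factors through $\R^{N_k}\x(0,1]\x I$, the last coordinate being $\beta_{k+1}(x)$. These open sets, for $k\ge1$, cover $X$. So $\id_X$ is represented by a locally finite-dimensional approach. Local compacta are complete, and Corollary \ref{section}(b) applies.
\end{proof}

\subsection{Spaces without continua}

For the following spaces, which include all totally disconnected ones, the conditions of Theorem \ref{A}(a,b) become topological.

\begin{theorem}\label{no-continua}
Suppose that $X$ contains no continuum with more than one point.

(a) $X$ is fine shape equivalent to a $\Delta$-space if and only if it is complete.\footnote{In particular, the zero-dimensional spaces listed as $\nabla$-spaces in \cite[\S3.1]{M3} should be assumed complete.}

(b) $X$ is fine shape equivalent to a $\nabla$-space if and only if it is complete and locally finite-dimensional.
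\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{A}. For necessity, we first show that the cluster sets of any approach $\phi$ from a space $P$ to $X\subset F$ are single points. Suppose that $\phi(p_k,t_k)\to x$ and $\phi(p_k',t_k')\to x'\ne x$, where $p_k,p_k'\to p$ and $t_k,t_k'\to0$. Let $C$ consist of $p$ and all the $p_k$ and $p_k'$. The compactum $\Phi(C)\subset X$ is zero-dimensional, so it is covered by two disjoint open subsets $G\ni x$ and $G'\ni x'$ of $F$. By Lemma \ref{cluster}, $\phi(C\x(0,t_0])\subset G\cup G'$ for some $t_0$. Each segment $\{c\}\x(0,t_0]$ goes into one of $G$, $G'$. By continuity at $(p,t_0)$ it is the same one for all $c$ near $p$, a contradiction.

Thus $\phi$ extends continuously over $P\x I$, and its class is that of the map $p\mapsto\Phi(p)$. Applying this to homotopies, and using that all paths in $X$ are constant, we see that $[P,X]$ is just the set of maps $P\to X$.

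(a) By Theorems \ref{A}(a) and \ref{hull}, $X$ is dense in a complete space $X'$ and the inclusion has a fine shape inverse. By the above, this inverse is a retraction $X'\to X$. So $X$ is closed in $X'$, and $X=X'$.

(b) By (a), $X$ is complete. By Theorem \ref{A}(b), $\id_X=du$, where $d\colon P\to X$ is a map from a locally finite-dimensional space and $u\in[X,P]$. Embed $P$ as a closed subset in a normed space $E$, and represent $u$ by an approach $\psi\colon X\x(0,1]\to E$ with cluster sets $\Psi(x)$. Extend $d$ to a map $\bar d\colon E\to F$. The approach $\bar d\psi$ represents $\id_X$, so its cluster set at $x$ is $\{x\}$. Hence $\Psi(x)\subset d^{-1}(x)$.

Let $x_0\in X$. The compactum $\Psi(x_0)$ has a closed neighborhood $P_0$ in $P$ of some finite dimension $m$. By Lemma \ref{cluster}, $x_0$ has a neighborhood $O$ with $\Psi(O)\subset P_0$. To show that $\dim O\le m$, we extend over $O$ an arbitrary map $g\colon A\to S^m$, where $A$ is closed in $O$.

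The map $gd\colon P_0\cap d^{-1}(A)\to S^m$ extends over $P_0$, and then to a map $\bar g$ defined on an open neighborhood of $P_0$ in $E$. For $x\in A$ it sends $\Psi(x)$ to $g(x)$. By Lemma \ref{cluster}, for all sufficiently small $t$, locally uniformly in $x\in O$, the point $\bar g\psi(x,t)$ is defined, and lies within $1$ of $g(x)$ if $x\in A$. So there is a map $\varepsilon\colon O\to(0,1]$ such that $x\mapsto\bar g\psi(x,\varepsilon(x))$ is a map $O\to S^m$ whose restriction to $A$ is homotopic to $g$. By Borsuk's homotopy extension theorem, $g$ extends over $O$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DKTT} W. D\k ebski, K. Kawamura, M. Tuncal\i, E. D. Tymchatyn, {\it Inverse systems with simplicial bonding maps and cell structures}, arXiv:1907.11531.

\bibitem{Du} J. Dugundji, {\it Absolute neighborhood retracts and local connectedness in arbitrary metric spaces}, Compositio Math. 13 (1958), 229--246.

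\bibitem{En} R. Engelking, {\it Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.

\bibitem{Ko1} Y. Kodama, {\it On $\Delta$-spaces and fundamental dimension in the sense of Borsuk}, Fund. Math. 89 (1975), 13--22.

\bibitem{Ko2} Y. Kodama, {\it Decomposition spaces and shape in the sense of Fox}, Fund. Math. 97 (1977), 199--208.

\bibitem{La} R. C. Lacher, {\it Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. 83 (1977), 495--552.

\bibitem{MS} S. Marde\v si\'c, J. Segal, {\it Shape Theory}, North-Holland, 1982.

\bibitem{Ma} M. Mather, {\it Counting homotopy types of manifolds}, Topology 4 (1965), 93--94.

\bibitem{Maz} S. Mazurkiewicz, {\it Sur les probl\`emes $\kappa$ et $\lambda$ de Urysohn}, Fund. Math. 10 (1927), 311--319.

\bibitem{M1} S. A. Melikhov, {\it Fine shape I}, arXiv:1808.10228.

\bibitem{M3} S. A. Melikhov, {\it Fine shape III: $\Delta$-spaces and $\nabla$-spaces}, arXiv:2211.11101.

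\bibitem{Qu} J. B. Quigley, {\it An exact sequence from the $n$th to the $(n-1)$-st fundamental group}, Fund. Math. 77 (1973), 195--210.

\bibitem{RT} L. R. Rubin, V. Toni\'c, {\it Simplicial inverse sequences in extension theory}, arXiv:1703.04339.

\bibitem{Se} G. Segal, {\it Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968), 105--112.

\bibitem{Sv} A. S. \v Svarc, {\it The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\bibitem{UC} N. Ugle\v si\'c, B. \v Cervar, {\it Surjective simplicial inverse systems}, Math. Commun. 5 (2000), 51--60.

\bibitem{Ze} V. Zemlyanoy, {\it Representing fine shape of local compacta by homotopy classes of ordinary maps}, arXiv:2510.12808.

\end{thebibliography}

\end{document}
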